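\documentclass[aps,prx,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}

\usepackage{amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue!60!black]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GamF}{\Gamma_{\mathrm F}}
\newcommand{\GamNF}{\Gamma_{\mathrm{NF}}}
\newcommand{\AG}{\mathrm{AG}(3,2)}
\newcommand{\Wl}{\mathsf{W}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Six lines of the Fano plane force a cube state:\\
a short proof of the Song--Cao theorem on erasure correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song and Cao proved that seven qudits of dimension $D$ can encode one such qudit with the recovery pattern of Steane's code precisely when $D$ is a power of $2$, and with that of the qutrit color code precisely when $D$ is odd. They also proved that all such codes, and the corresponding secret sharing schemes, are of stabilizer type up to local unitaries. We give a short, self-contained proof of their full theorem. If the six lines of the Fano plane common to both patterns recover the secret, one application of the triangle inequality identifies the state: it is the uniform superposition of the affine functions from the cube to an abelian group of order $D$. The seventh line then counts the elements of order at most $2$. The proof also settles their question on uniqueness: Steane's pattern belongs only to copies of Steane's code, and the other pattern to one code for each abelian group of odd order.
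\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The erasures that a quantum code can correct may depend on the prime factors of the dimension of its sites. Song and Cao~\cite{SongCao} found a sharp example among the codes that store one qudit of dimension $D$ in seven. The recovery pattern of Steane's code~\cite{Steane1996} occurs only if $D$ is a power of $2$, and that of the qutrit color code~\cite{Watson2015} only if $D$ is odd. Their main theorem (Theorem~\ref{thm:main} below) covers arbitrary codes and mixed secret sharing schemes~\cite{CGL1999,Gottesman2000}, and the stabilizer structure is one of its conclusions. It is the quantum analog of results of Mat\'u\v{s} on the Fano and non-Fano matroids~\cite{Matus1999}.

The proof in Ref.~\cite{SongCao}, the only earlier one that we know, begins by determining all entropies with theorems of Mat\'u\v{s} and Lehman~\cite{Matus2012,Lehman1964}. The structure theorem for equality in strong subadditivity~\cite{HJPW2004} then yields Greenberger--Horne--Zeilinger (GHZ) states. From these the authors build stabilizers on each plane of a cube, match the groups that arise at each site, show that there are $D^8$ stabilizers in all, and convert them to Weyl operators. A normal form for the labels of these operators finally gives the condition on $D$.

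Here we compute the state itself, without constructing its stabilizers. As in Ref.~\cite{SongCao}, the sites and a reference system occupy the vertices of a cube, and any four parallel edges are in a GHZ state. So, in each of the three directions, the state is $1/D$ times a sum of $D^2$ products of maximally entangled pairs. The new step is to take the inner product of two of these expansions. Edges of two directions close up into two faces (Fig.~\ref{fig:cube}a), so the overlap of two terms is $D^{-4}$ times two traces of unitaries, and its modulus is at most $D^{-2}$. The $D^4$ overlaps must add up to $D^2$. Hence every bound is attained, and the product of the unitaries around each of these faces is a scalar. This leaves one unitary per term and makes these unitaries commute up to phases, after which the sum can be evaluated.

The argument treats the two patterns at once, since it uses only the six lines that they share (Theorem~\ref{thm:six}). It needs no matroid theory and no structure theorem for quantum Markov chains. Its inputs are strong subadditivity, the entropic criterion for erasure correction, linear algebra and the classification of finite abelian groups. Because it produces the state explicitly, it also classifies the codes up to local unitaries (Corollary~\ref{cor:unique}), which Ref.~\cite{SongCao} did for $D=2$ and left open for $D\ge3$. The results of that paper on entropy cones and on the sizes of shares are separate and are not discussed here. Section~\ref{sec:prior} of the Methods attributes the ideas that we borrow.

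\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\footnotesize, pt/.style={circle,fill=black,inner sep=1.2pt}]
\def\cubeframe{%
  \coordinate (R) at (0,0);     \coordinate (A) at (1.8,0);
  \coordinate (B) at (0.8,0.6); \coordinate (W) at (2.6,0.6);
  \coordinate (C) at (0,1.7);   \coordinate (X) at (1.8,1.7);
  \coordinate (Y) at (0.8,2.3); \coordinate (Z) at (2.6,2.3);
  \draw[gray!55] (R)--(A)--(W)--(B)--cycle (C)--(X)--(Z)--(Y)--cycle
                 (R)--(C) (A)--(X) (B)--(Y) (W)--(Z);}
\def\cubelabels{%
  \foreach \p in {R,A,B,C,W,X,Y,Z} {\node[pt] at (\p) {};}
  \foreach \p in {R,B,C,Y} {\node[above left] at (\p) {$\p$};}
  \foreach \p in {A,W,X,Z} {\node[below right] at (\p) {$\p$};}}
\begin{scope}
\node[font=\normalsize\bfseries] at (-0.8,2.6) {a};
\cubeframe
\draw[very thick,teal] (R)--(A) (B)--(W) (C)--(X) (Y)--(Z);
\draw[very thick,dashed,orange!85!black] (R)--(B) (A)--(W) (C)--(Y) (X)--(Z);
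\cubelabels
\end{scope}
\begin{scope}[xshift=6cm]
\node[font=\normalsize\bfseries] at (-0.8,2.6) {b};
\cubeframe
\draw[very thick] (Y)--(C)--(R)--(A)--(X)--(Z) (R)--(B) (A)--(W);
\cubelabels
\end{scope}
\end{tikzpicture}
\caption{The two geometric steps in the proof of Theorem~\ref{thm:six}. \textbf{a}~The edges of the directions $100$ (solid) and $010$ (dashed) form two loops, each of which contributes one trace to an overlap. \textbf{b}~The spanning tree on which a choice of local bases makes seven unitaries equal to the identity.}
\label{fig:cube}
\end{figure}

\section{Results}
\label{sec:results}

\subsection{Two recovery patterns and their dimensions}
\label{sec:patterns}

We keep the labels of Ref.~\cite{SongCao}. Eight systems, each of dimension $D\ge2$, sit at the vertices
\[
  R=000,\quad A=100,\quad B=010,\quad C=001,\quad W=110,\quad X=101,\quad Y=011,\quad Z=111
\]
of a cube. The system $R$ is the reference, and the others are the sites, or players. A \emph{line} is a triple of players whose sum is zero modulo $2$. We call the six lines
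\[
  ABW,\quad ACX,\quad BCY,\quad AYZ,\quad BXZ,\quad CWZ
\]
\emph{straight}; the seventh line is $WXY$. For a set $T$ of players, $\bar T$ is the set of the other players. A \emph{plane} is a set of four vertices whose sum is zero modulo $2$, that is, a set $R\ell$ or $\bar\ell$ for a line $\ell$. The twelve planes that come from straight lines are rectangles in the real cube, and the other two are the tetrahedra $RWXY$ and $ABCZ$.

Let $\GamF$ be the family of sets of players that contain a line, and let $\GamNF$ be obtained from it by removing $WXY$ and adding $ABCZ$. Any two lines meet, whereas two points miss two lines and three noncollinear points miss one. So both families are \emph{self-dual}: each contains exactly one of $T$ and $\bar T$. The associated matroids $\mathcal M=\AG$ and $\mathcal M=R_8$ enter only through their rank functions. These are $r_{\mathcal M}(K)=\min(\abs K,4)$, except that $r_{\mathcal M}(K)=3$ on all fourteen planes for $\AG$ and on the twelve rectangles for $R_8$.

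A \emph{scheme} for a family $\Gamma$ is a state of the eight systems, pure or mixed, in which $R$ is maximally mixed and the mutual information $I(R;T)$ is $2\log D$ for $T\in\Gamma$ and $0$ for $T\notin\Gamma$. We identify a \emph{code} with the state obtained by encoding half of a maximally entangled pair whose other half is $R$. Codes are then the pure states in which $R$ is maximally mixed. The erasure of $T$ is correctable if and only if $I(R;T)=0$~\cite{SchumacherNielsen1996,Imai2005}, and a code has the \emph{recovery pattern} $\Gamma$ if it is a scheme for $\Gamma$.

The \emph{Weyl operators} of a finite abelian group $G$ act on the space with orthonormal basis $\{\ket x\}_{x\in G}$ by
\[
  \Wl_{g,\chi}\ket x=\chi(x)\ket{x+g},
\]
where $g\in G$ and $\chi$ is a character of $G$. For $G=\Z_{n_1}\times\dots\times\Z_{n_r}$ they are the generalized Pauli operators of qudits of dimensions $n_1,\dots,n_r$. A \emph{stabilizer state} spans the fixed space of an abelian group of multiples of Weyl operators whose only scalar is $1$. A \emph{local unitary} is a tensor product of one unitary for each system.

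\begin{theorem}[Song and Cao, Theorem~1 of Ref.~\cite{SongCao}]\label{thm:main}
Let $(\Gamma,\mathcal M)$ be $(\GamF,\AG)$ or $(\GamNF,R_8)$, and consider
\begin{enumerate}
\item[(i)] codes that correct the erasure of every set $T\notin\Gamma$;
\item[(ii)] schemes for $\Gamma$, pure or mixed;
\item[(iii)] pure states with $S(K)=(2r_{\mathcal M}(K)-\abs K)\log D$ for every set $K$ of systems.
\end{enumerate}
Objects of each kind exist if and only if $D$ is a power of $2$, for $\GamF$, or $D$ is odd, for $\GamNF$. The codes in \textup{(i)} have exactly the recovery pattern $\Gamma$. In all three cases the state is pure, and a local unitary turns it into a stabilizer state. Each system of that state consists of $\log_2D$ qubits for $\GamF$, and of qudits of odd prime-power dimensions $n_1,\dots,n_r$ with product $D$ for $\GamNF$.
\end{theorem}

\subsection{Six lines give a group, and the seventh tests it}
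\label{sec:six}

Let $G$ be an abelian group of order $D$, and let $\mathcal C\le G^8$ be the group of the $D^4$ affine functions from the cube to $G$. The \emph{cube state} of $G$ is their uniform superposition,
\begin{equation}\label{eq:cube}
  \ket{\Psi_G}=\frac1{D^2}\sum_{g_0,g_1,g_2,g_3\in G}\ \bigotimes_{v\in\{0,1\}^3}\ket{g_0+v_1g_1+v_2g_2+v_3g_3}_v .
\end{equation}
It is a stabilizer state, for the group of Weyl operators $\Wl_{c,\chi}$ of $G^8$ with $c\in\mathcal C$ and $\chi$ trivial on $\mathcal C$: the characters confine a fixed vector to $\mathcal C$, and the shifts make it uniform. The cube state of $\Z_2$ is Steane's code, and that of $\Z_d$ is the seven-qudit color code~\cite{SarvepalliRaussendorf2010,SongCao}.

\begin{theorem}[Six lines]\label{thm:six}
Let $\rho$ be a state of the eight systems with $I(R;\ell)=2\log D$ for every straight line $\ell$. Then $\rho$ is pure and, up to a local unitary, it is the cube state of an abelian group of order $D$.
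\end{theorem}

\begin{proposition}[Entropies of cube states]\label{prop:entropies}
Put $G[2]=\{g\in G:2g=0\}$. In the state $\ket{\Psi_G}$,
\[
  S(K)=\begin{cases}
  \min(\abs K,8-\abs K)\log D&\text{if $K$ is not a plane},\\
  2\log D&\text{if $K$ is one of the twelve rectangles},\\
  4\log D-2\log\abs{G[2]}&\text{if $K=RWXY$ or $K=ABCZ$}.
  \end{cases}
\]
In particular, $I(R;\ell)=2\log D$ for every straight line $\ell$, and
\begin{equation}\label{eq:seventh}
  I(R;WXY)=2\log\abs{G[2]} .
\end{equation}
\end{proposition}

Both statements are proved in the Methods.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every pure state satisfies
\begin{equation}\label{eq:complement}
  I(R;T)+I(R;\bar T)=2S(R).
\end{equation}
Since $\Gamma$ is self-dual, a code as in (i) is therefore a scheme for $\Gamma$.

A state as in (ii) or (iii) has $I(R;\ell)=2\log D$ on the straight lines. By Theorem~\ref{thm:six} it is pure and equal to some $\ket{\Psi_G}$ up to a local unitary. Moreover, $I(R;WXY)$ is $2\log D$ for $\GamF$ and $0$ for $\GamNF$. In the first case Eq.~\eqref{eq:seventh} gives $G[2]=G$, so $G\cong\Z_2^k$ and $D=2^k$. In the second it gives $G[2]=0$, so $G$ is a product of cyclic groups of odd prime-power orders $n_1,\dots,n_r$, and $D$ is odd. In both cases $\ket{\Psi_G}$ is a stabilizer state of the stated kind.

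Conversely, take $G=\Z_2^k$ for $\GamF$ and $D=2^k$, and $G=\Z_D$ for $\GamNF$ and odd $D$. By Proposition~\ref{prop:entropies}, $\ket{\Psi_G}$ has the entropies of (iii). They give the required value of $I(R;T)$ for $\abs T\le3$, and Eq.~\eqref{eq:complement} with self-duality gives it for $\abs T\ge4$. So $\ket{\Psi_G}$ is also a scheme as in (ii) and a code as in (i).
\end{proof}

\subsection{The group classifies the codes}
\label{sec:unique}

\begin{corollary}[Uniqueness]\label{cor:unique}
Two cube states are related by a local unitary if and only if their groups are isomorphic. Hence, up to local unitaries, the only scheme for $\GamF$ in dimension $2^k$ consists of $k$ copies of Steane's code, and the schemes for $\GamNF$ in an odd dimension $D$ correspond bijectively to the isomorphism classes of abelian groups of order $D$.
\end{corollary}

So the color code of odd dimension $D$ is determined by its recovery pattern exactly when $D$ is squarefree. For $D=9$ there are two codes: the color code over $\Z_9$, and two copies of the one over $\Z_3$.

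\section{Discussion}
\label{sec:discussion}

The stabilizer structure and the condition on $D$ have different sources. The first is already forced by the six straight lines, which can recover the secret in every dimension. The second appears only when the line $WXY$ is required to learn everything or nothing. In dimension $6$, for instance, there is just one state, up to local unitaries, in which the straight lines recover the secret, and in it $I(R;WXY)$ is two bits.

Song and Cao note that they have no explicit bound on how well the two patterns can be approximated in the excluded dimensions. The overlap argument is the equality case of an inequality, which suggests a way to approach this, but we have not obtained approximate versions of the other steps. Nor do we know for which other access structures a similar count of overlaps is tight.

\section{Methods}
\label{sec:methods}

Sections~\ref{sec:marginals}--\ref{sec:weyl} contain three lemmas, from which Sec.~\ref{sec:overlap} derives Theorem~\ref{thm:six}. Section~\ref{sec:cubes} proves Proposition~\ref{prop:entropies} and Corollary~\ref{cor:unique}.

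\subsection{Purity and flat marginals}
\label{sec:marginals}

Write $S(P|K)=S(PK)-S(K)$. We use strong subadditivity~\cite{LiebRuskai1973} in the two forms
\begin{equation}\label{eq:ssa}
  S(P|KK')\le S(P|K),\qquad I(R;T)+I(R;T')\le2S(R),
\end{equation}
for disjoint sets of systems. We also use $\abs{S(P|K)}\le S(P)$~\cite{ArakiLieb1970}, and the fact that only product states have zero mutual information.

\begin{lemma}[Marginals]\label{lem:marginals}
Under the hypothesis of Theorem~\ref{thm:six}, $\rho$ is pure, and for every straight line $\ell$:
\begin{enumerate}
\item[(a)] any three of the four systems of $R\ell$ are in the maximally mixed state;
\item[(b)] $D^2\rho_{R\ell}$ and $D^2\rho_{\bar\ell}$ are projectors.
\end{enumerate}
\end{lemma}

\begin{proof}
Measure entropies in units of $\log D$. Since $2=I(R;\ell)\le2S(R)$, the system $R$ is maximally mixed. By the second inequality in~\eqref{eq:ssa}, $\rho_{RT}=\rho_R\otimes\rho_T$ whenever $T$ misses a straight line. This applies to $T=\bar\ell$. It also applies to any two players, because they miss two lines. So, for $P\in\ell$ and $T=\ell\setminus P$,
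\[
  2=I(R;\ell)-I(R;T)=S(P|T)-S(P|RT).
\]
Both conditional entropies lie in $[-1,1]$, hence $S(P|T)=1$ and $S(P|RT)=-1$. The chain rule and the first inequality in~\eqref{eq:ssa} now give
\begin{gather*}
  S(\ell)\ge\sum_{P\in\ell}S(P|\ell\setminus P)=3,\\
  S(\rho)\le S(RABC)+S(W|RAB)+S(X|RAC)+S(Y|RBC)+S(Z|RAY)\le4-4=0 .
\end{gather*}
The first bound proves (a), since $R$ is independent of any two players. The second shows that $\rho$ is pure. Therefore $\rho_{R\bar\ell}=\rho_R\otimes\rho_{\bar\ell}$ has the same nonzero eigenvalues as $\rho_\ell$, all equal to $D^{-3}$. Those of $\rho_{\bar\ell}$, and by purity those of $\rho_{R\ell}$, are then all $D^{-2}$.
\end{proof}

\subsection{GHZ states from flat marginals}
\label{sec:ghz}

\begin{lemma}[GHZ form]\label{lem:ghz}
Let $\ket\Psi$ be a state of four systems of dimension $q$ such that $\Pi_K=q\rho_K$ is a projector for every set $K$ of one or two systems. Then $\ket\Psi=q^{-1/2}\sum_{n=1}^q\ket n\ket n\ket n\ket n$ in suitable orthonormal bases of the systems.
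\end{lemma}

\begin{proof}
Let $i,j,k$ be distinct. We have $\Pi_j=1$, and $\Pi_{ijk}=q\rho_{ijk}$ is a projector by purity. Its range lies in the ranges of $\Pi_{ij}$ and $\Pi_{jk}$, regarded as operators on $ijk$. So, in the Hilbert--Schmidt norm,
\[
  \lVert\Pi_{ij}\Pi_{jk}-\Pi_{ijk}\rVert^2=\Tr(\Pi_{ij}\Pi_{jk})-\Tr\Pi_{ijk}=\Tr\Pi_j^2-q=0 .
\]
Thus $\Pi_{ij}\Pi_{jk}=\Pi_{ijk}$ for every order of $i,j,k$, and in particular
\begin{equation}\label{eq:projectors}
  \Pi_{ik}=\Tr_j(\Pi_{ij}\Pi_{jk}),\qquad \Pi_{ij}\Pi_{ik}=\Pi_{ik}\Pi_{ij}.
\end{equation}
Write $\Pi_{ij}=\sum_{x,y}E_{xy}\otimes\ket x\bra y_j$, and let $\mathcal A_{ij}$ be the span of the blocks $E_{xy}$. This space of operators on $i$ is closed under adjoints. The first identity in~\eqref{eq:projectors} gives $\mathcal A_{ik}\subseteq\mathcal A_{ij}$, so $\mathcal A_{ij}$ does not depend on $j$. The second says that $\mathcal A_{ij}$ commutes with $\mathcal A_{ik}$, that is, with itself. Hence it is diagonal in some orthonormal basis of $i$.

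In these bases every $\Pi_{ij}$ is a diagonal projector whose two partial traces are the identity. After relabeling the bases of the systems $j=2,3,4$, we therefore have $\Pi_{1j}=\sum_n\ket{nn}\bra{nn}$. These projectors fix $\ket\Psi$, so $\ket\Psi=\sum_nc_n\ket{nnnn}$. Finally $\abs{c_n}^2=1/q$, and the phases can be absorbed into one basis.
\end{proof}

\subsection{Unitaries that commute up to phases}
\label{sec:weyl}

The next lemma is classical~\cite{Weyl1931,KR2002}; we include a proof for completeness.

\begin{lemma}[Weyl form]\label{lem:weyl}
Let $\mathcal U$ be a set of unitaries that span the operators on $\CC^D$ and commute pairwise up to phases. Then there are an abelian group $G$ of order $D$ and an orthonormal basis indexed by $G$ in which every element of $\mathcal U$ is a Weyl operator of $G$ up to a phase.
\end{lemma}

\begin{proof}
We use induction on $D$, the case $D=1$ being trivial, and we may assume that $\mathcal U$ is a group. The scalar $[w,u]=wuw^{-1}u^{-1}$ is multiplicative in each argument, and taking determinants shows that it is a $D$th root of unity. Choose $u,w\in\mathcal U$ such that $\zeta=[w,u]$ has the largest possible order $n$; then $n>1$, since $\mathcal U$ spans a noncommutative algebra. The sets $[w,\mathcal U]$ and $[\mathcal U,u]$ are finite, hence cyclic, groups of phases that contain $\zeta$. By maximality, both are generated by $\zeta$.

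It follows that $u^n$ and $w^n$ commute with $\mathcal U$, so they are scalars. Since $wu=\zeta uw$, the unitary $u$ permutes the $n$ eigenspaces of $w$ cyclically. This identifies $\CC^D$ with $\CC^n\otimes\CC^{D/n}$ in such a way that, up to phases, $u=\mathsf X\otimes1$ and $w=\mathsf Z\otimes1$, where $\mathsf X\ket x=\ket{x+1}$ and $\mathsf Z\ket x=\zeta^x\ket x$ for $x\in\Z_n$. If $U\in\mathcal U$ has $[w,U]=\zeta^a$ and $[U,u]=\zeta^b$, then $(u^aw^b)^{-1}U$ commutes with $u$ and $w$. As $\mathsf X$ and $\mathsf Z$ generate all operators on $\CC^n$, we get $U=\mathsf X^a\mathsf Z^b\otimes U'$. The unitaries $U'$ satisfy the hypothesis in dimension $D/n$ and give a group $G'$. Take $G=\Z_n\times G'$.
\end{proof}

\subsection{Overlaps around the faces of the cube}
\label{sec:overlap}

Every edge of the cube joins a vertex $v\in\{A,B,C,Z\}$ to a vertex $w\in\{R,W,X,Y\}$. Its maximally entangled states are the vectors
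\[
  \ket U_{vw}=D^{-1/2}\sum_{x,y}U_{xy}\ket x_v\ket y_w
\]
with $U$ unitary. For unitaries $L_v$ and $L_w$, the operator $L_v\otimes\overline{L_w}$ maps $\ket U_{vw}$ to $\ket{L_vUL_w^\dagger}_{vw}$, where the bar denotes complex conjugation.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
\emph{Step 1: three expansions.} By Lemma~\ref{lem:marginals} the state is a pure state $\ket\Psi$. Take four parallel edges of the cube. The union of any two of them is $R\ell$ or $\bar\ell$ for a straight line $\ell$. Each edge $e$ among them has a partner $e'$ for which this union contains $R$, so $\rho_e$ is maximally mixed by Lemma~\ref{lem:marginals}(a). With part~(b), Lemma~\ref{lem:ghz} applies to the four edges, with $q=D^2$, and gives $\ket\Psi=D^{-1}\sum_n\bigotimes_e\ket n_e$. For a vertex $v$ of $e$, the state
\[
  \rho_{e'v}=D^{-2}\sum_n\ket n\bra n_{e'}\otimes\Tr_{e\setminus v}\ket n\bra n_e
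\]
is maximally mixed, again by part~(a). So every $\ket n_e$ is maximally entangled. The three directions thus give three expansions
\[
  \ket\Psi=\frac1D\sum_\alpha\ket\alpha=\frac1D\sum_\beta\ket\beta=\frac1D\sum_\gamma\ket\gamma ,
\]
each with $D^2$ terms, of the form
\begin{align*}
  \ket\alpha&=\ket{U_1}_{AR}\,\ket{U_2}_{BW}\,\ket{U_3}_{CX}\,\ket{U_4}_{ZY},\\
  \ket\beta&=\ket{V_1}_{AW}\,\ket{V_2}_{BR}\,\ket{V_3}_{CY}\,\ket{V_4}_{ZX},\\
  \ket\gamma&=\ket{N_1}_{AX}\,\ket{N_2}_{BY}\,\ket{N_3}_{CR}\,\ket{N_4}_{ZW}.
\end{align*}
The unitaries depend on the term, and the $D^2$ unitaries that occur on any one edge form an orthogonal basis of the $D\times D$ matrices.

\emph{Step 2: all overlaps are extremal.} Summing over the indices around each face (Fig.~\ref{fig:cube}a) gives
\begin{equation}\label{eq:overlaps}
\begin{aligned}
  \langle\alpha|\beta\rangle&=D^{-4}\,\Tr(U_1^\dagger V_1U_2^\dagger V_2)\,\Tr(U_3^\dagger V_3U_4^\dagger V_4),\\
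  \langle\alpha|\gamma\rangle&=D^{-4}\,\Tr(U_1^\dagger N_1U_3^\dagger N_3)\,\Tr(U_2^\dagger N_2U_4^\dagger N_4).
\end{aligned}
\end{equation}
The trace of a unitary has modulus at most $D$, with equality only for a scalar. Hence
\[
  1=\langle\Psi|\Psi\rangle=D^{-2}\sum_{\alpha,\beta}\langle\alpha|\beta\rangle\le D^{-2}\sum_{\alpha,\beta}\abs{\langle\alpha|\beta\rangle}\le D^{-2}\cdot D^4\cdot D^{-2}=1 ,
\]
and likewise with $\gamma$ in place of $\beta$. So every overlap in Eq.~\eqref{eq:overlaps} equals $D^{-2}$, and \emph{each of the four products under the traces is a scalar, for all $\alpha$, $\beta$ and $\gamma$.}

\emph{Step 3: one unitary per term.} Fix terms $\alpha_0$, $\beta_0$ and $\gamma_0$. The edge $AR$ of $\alpha_0$, the four edges of $\beta_0$ and the edges $AX$ and $CR$ of $\gamma_0$ form a tree (Fig.~\ref{fig:cube}b). Applying a unitary to one vertex after another, moving outward from $R$, we can make these seven matrices the identity:
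\[
  U_1=1\ \text{in }\alpha_0,\qquad V_1=V_2=V_3=V_4=1\ \text{in }\beta_0,\qquad N_1=N_3=1\ \text{in }\gamma_0 .
\]
Let $\alpha$ be any term and put $U=U_1$. Step~2 for $\beta_0$ and $\gamma_0$ shows that $U_1^\dagger U_2^\dagger$, $U_3^\dagger U_4^\dagger$ and $U_1^\dagger U_3^\dagger$ are scalars. Therefore
\begin{equation}\label{eq:term}
  \ket\alpha=\ket U_{AR}\,\ket{U^\dagger}_{BW}\,\ket{U^\dagger}_{CX}\,\ket U_{ZY}
\end{equation}
up to a phase. The phase is $1$, because both sides have the overlap $D^{-2}$ with $\ket{\beta_0}$.

For any term $\beta$, Step~2 now says that $U^\dagger V_1UV_2$ is a scalar. For $\alpha=\alpha_0$ it says that $V_1V_2$ is a scalar, so $U^\dagger V_1U$ is a multiple of $V_1$. Conjugation by each $U$ is thus diagonal in the basis formed by the matrices $V_1$. These conjugations therefore commute with one another, which means that the $D^2$ unitaries $U$ commute up to phases.

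\emph{Step 4: the sum.} By Lemma~\ref{lem:weyl}, some unitary $L$ makes every $LUL^\dagger$ a Weyl operator, up to a phase, of an abelian group $G$ of order $D$. Apply $L$ to $A,B,C,Z$ and $\overline L$ to $R,W,X,Y$; this replaces $U$ by $LUL^\dagger$ in Eq.~\eqref{eq:term}. The phase of $U$ cancels in that equation, and by orthogonality each of the $D^2$ Weyl operators occurs exactly once. Hence
\begin{equation}\label{eq:sum}
\begin{aligned}
  \ket\Psi&=\frac1D\sum_{g,\chi}\ket{\Wl_{g,\chi}}_{AR}\,\ket{\Wl_{g,\chi}^\dagger}_{BW}\,\ket{\Wl_{g,\chi}^\dagger}_{CX}\,\ket{\Wl_{g,\chi}}_{ZY}\\
  &=\frac1{D^3}\sum_{g,\chi}\ \sum_{r,b,c,y\in G}\chi(r-b-c+y)\,\ket{r+g,r}_{AR}\,\ket{b,b+g}_{BW}\,\ket{c,c+g}_{CX}\,\ket{y+g,y}_{ZY}.
\end{aligned}
\end{equation}
The sum over $\chi$ is $D$ if $y=b+c-r$ and $0$ otherwise. With $(g_0,g_1,g_2,g_3)=(r,g,b-r,c-r)$, what remains is Eq.~\eqref{eq:cube}.
\end{proof}

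\subsection{Entropies and equivalence of cube states}
\label{sec:cubes}

\begin{proof}[Proof of Proposition~\ref{prop:entropies}]
Let $K^c$ be the complement of $K$ in the cube, and let $\mathcal C_K$ consist of the affine functions that vanish on $K$. The uniform superposition over a coset of $\mathcal C_K\oplus\mathcal C_{K^c}$ in $\mathcal C$ is a product vector across the cut $K|K^c$. Functions in different cosets differ both on $K$ and on $K^c$. So the cosets give a Schmidt decomposition with equal coefficients, and
\begin{equation}\label{eq:css}
  S(K)=4\log D-\log\abs{\mathcal C_K}-\log\abs{\mathcal C_{K^c}} .
\end{equation}

If four vertices $v$ do not form a plane, the matrix with the rows $(1,v)$ has odd determinant. After reflections of the cube that move one of them to the origin, this is, up to sign, the determinant of a $3\times3$ matrix of zeros and ones, whose modulus is at most $2$. So it is $\pm1$, and any values in $G$ at these four vertices extend to a unique affine function. Three vertices lie in just one plane, so every set of at most three vertices lies in such a quadruple, and every set of at least five contains one. Thus $\abs{\mathcal C_K}=D^{\max(4-\abs K,0)}$ unless $K$ is a plane.

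An affine function that vanishes at three corners of a rectangle vanishes at the fourth, so $\abs{\mathcal C_K}=D$ for a rectangle $K$. It vanishes on $RWXY$ exactly when $g_0=0$ and $g_1+g_2=g_1+g_3=g_2+g_3=0$, that is, when $g_0=0$ and $g_1=g_2=g_3\in G[2]$. The reflection $v_1\mapsto1-v_1$ exchanges $RWXY$ and $ABCZ$, so $\abs{\mathcal C_K}=\abs{G[2]}$ for both. Inserting these orders into Eq.~\eqref{eq:css} gives the entropies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
An isomorphism of groups relabels the local bases, so isomorphic groups give equivalent states. For the converse, let $\mathcal W_G$ be the group of Weyl operators of $G$ multiplied by arbitrary phases. By Eq.~\eqref{eq:sum}, the support of the marginal of $\ket{\Psi_G}$ on $ARBW$ is spanned by the vectors $\ket{\Wl_{g,\chi}}_{AR}\ket{\Wl_{g,\chi}^\dagger}_{BW}$. Their factors on each edge are orthonormal, so their multiples are the only vectors of the support that are products across $AR|BW$. A local unitary that maps $\ket{\Psi_G}$ to $\ket{\Psi_{G'}}$, with the factors $L_A$ and $\overline{L_R}$ at $A$ and $R$, must therefore satisfy $L_A\mathcal W_GL_R^\dagger=\mathcal W_{G'}$. Multiplying this set by its adjoint gives $L_A\mathcal W_GL_A^\dagger=\mathcal W_{G'}$. Modulo phases, these groups are isomorphic to $G\times G$ and $G'\times G'$, so $G\cong G'$ by the classification of finite abelian groups. The remaining claims follow from the proof of Theorem~\ref{thm:main}, whose converse part works for every abelian group of odd order.
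\end{proof}

\subsection{Relation to earlier work}
\label{sec:prior}

Theorem~\ref{thm:main} is due to Song and Cao~\cite{SongCao}. We cite none of their lemmas, but we take several ideas from their proof: the use of the cube, the GHZ expansions along its directions, the argument in our Step~1 that their factors are maximally entangled, and the idea of comparing two directions. They compare the two descriptions of the support of a four-system marginal, in order to obtain stabilizers. Our Steps~2--4, with Lemma~\ref{lem:weyl} and Proposition~\ref{prop:entropies}, replace their Steps~2--6 and the three lemmas behind them. To our knowledge the overlap argument, Theorem~\ref{thm:six} and, for $D\ge3$, Corollary~\ref{cor:unique} are new.

Lemma~\ref{lem:marginals} takes the place of the theorems of Mat\'u\v{s} and Lehman. It starts from the equality case of the familiar bound that a share is at least as large as the secret~\cite{Gottesman2000,Imai2005}. Lemma~\ref{lem:ghz} is the special case, with flat marginals assumed, of a lemma that Ref.~\cite{SongCao} derives from the theorem of Hayden, Jozsa, Petz and Winter~\cite{HJPW2004}. That the support projectors of a quantum Markov chain commute is a known consequence of the same theorem~\cite[Sec.~5]{KLRS2024}; for flat marginals one trace suffices. Passing from commuting operators to their commuting blocks is a device of Bravyi and Vyalyi~\cite{BravyiVyalyi2005}. Lemma~\ref{lem:weyl} goes back to Weyl~\cite{Weyl1931} and amounts to the classification of nice error bases with abelian index group~\cite{KR2002}; a form of it is also proved in Ref.~\cite{SongCao}.

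Reading a maximally entangled state as a unitary transport along an edge is an established idea (see, e.g., Ref.~\cite{MT2020}), and the choice of bases in Step~3 is the tree gauge of lattice gauge theory~\cite{Creutz1977}. Equation~\eqref{eq:css} is the usual entropy formula for uniform superpositions over a code, and the entropies of the cube states of cyclic groups appear in Ref.~\cite{SongCao}. In the classical setting, a group was extracted from the Fano and non-Fano configurations by Mat\'u\v{s}~\cite{Matus1999}.

\end{document}
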